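\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\NC}{\mathbf{NC}}
\newcommand{\RNC}{\mathbf{RNC}}
\newcommand{\TC}{\mathbf{TC}}
\newcommand{\valpha}{\boldsymbol{\alpha}}
\newcommand{\veta}{\boldsymbol{\eta}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vr}{\boldsymbol{r}}
\newcommand{\tr}{\operatorname{tr}}
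\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lft}{\operatorname{left}}
\newcommand{\rgt}{\operatorname{right}}
\newcommand{\ind}{\mbox{}\hspace{7mm}}

\begin{document}

\title[Counterexamples to Equivalence for $\Q$-Weighted Automata]
{On the Complexity of Counterexamples to Equivalence for $\Q$-Weighted Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the parallel complexity of finding a word on which two
$\Q$-weighted automata differ.  Kiefer, Murawski, Ouaknine, Wachter and
Worrell gave a randomised $\NC^2$ procedure for this problem, and a
deterministic $\NC^3$ procedure is implicit in work of Arvind, Joglekar
and Srinivasan.  We show that a shortest counterexample can be computed
in deterministic $\NC^2$, and even in $\TC^1$.  This matches the best
known circuit depth for merely deciding equivalence.  The proof replaces
the Isolation Lemma by spectral sparsification of the set of all words
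of a given length.  The bound extends to every fixed finitely generated
field of characteristic zero.  It also holds for computing a basis of
words for the Hankel matrix, for distinguishing probabilistic automata
with a fixed number of reward types, and for finding counterexamples of
a given maximum length for $\Q$-weighted visibly pushdown automata.
\end{abstract}

\maketitle

\section{Introduction}

Weighted automata over a field go back to
Sch\"utzenberger~\cite{Sch61}.  Over the rationals they include
probabilistic automata, and testing whether two of them give every word
the same weight is a basic task in verification and in learning.  In
both settings a negative answer is of most use when it comes with a
\emph{counterexample}: a word to which the automata give different
weights.

Equivalence can be decided, and a counterexample found, in polynomial
time~\cite{Sch61,Tze92}.  The decision problem is also in
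$\NC^2$~\cite{Tze96}, and is complete for its subclass
$\mathbf{C_=L}$~\cite{AJS09,CS26}.  The parallel algorithm tests whether
a sum of squares over all short words vanishes, and so does not point to
any particular word.  Kiefer, Murawski, Ouaknine, Wachter and
Worrell~\cite{KMOWW13} used the Isolation Lemma~\cite{MVV87} to find a
counterexample in randomised $\NC^2$.  They asked whether this, and also
minimisation, can be done in deterministic $\NC$.  Minimisation was
placed in $\NC$ by Kiefer, Maru\v{s}i\'c and Worrell~\cite{KMW17}.  The
question on counterexamples is listed as open again in~\cite{Kie20}.

In fact an $\NC^3$ bound can be read off from earlier work.  Arvind,
Joglekar and Srinivasan~\cite[Proposition~2]{AJS09} test a
noncommutative branching program for zeroness by computing a basis of
matrix products for each half of the program, multiplying the two bases
together, and extracting a basis from the result.  Each basis element is
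the product along a word, so recording these words yields a
counterexample.  There are logarithmically many rounds, each of which
computes ranks in $\NC^2$.  We take this $\NC^3$ bound to be the state
of the art.  Black-box methods have not improved on it.  The isolating
weights of~\cite{AGKS15} are quasi-polynomially large.  The recent
polynomial-size hitting points for noncommutative formulas and branching
programs~\cite{OAI26a,OAI26b,BLM26,Lu26} certify non-zeroness by a tuple
of matrices, not by a word.

Our main result, in Section~\ref{sec:equiv}, is that a shortest
counterexample can be computed in deterministic $\NC^2$.  More
precisely, uniform threshold circuits of polynomial size and logarithmic
depth suffice.  Thus the randomness in~\cite{KMOWW13} can be removed at
no cost in parallel time.  Any asymptotically smaller depth would
improve the best known depth for reachability in directed graphs.

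The algorithm also doubles the length of words in each round, but it
computes no rank or inverse during the rounds.  In place of a basis it
maintains a small weighted set of words whose Gram matrix approximates
the Gram matrix of \emph{all} words of the current length.  The latter
matrix does not depend on the words chosen so far.  Hence its
pseudoinverse can be computed in advance, for all rounds at once.  Given
the pseudoinverse, one can sample the next set of words, and check that
the sample is good, by threshold circuits of constant depth.  Exact rank
tests are not needed, because a good approximation of a Gram matrix
automatically has the right rank.

The ingredients of this scheme are known.  Gram matrices of automata are
computed by Kronecker squares in~\cite{Tze96,KMOWW13,KMW17}.  The
sampling rule is that of Spielman and Srivastava~\cite{SS11}.  Doron,
Murtagh, Vadhan and Zuckerman~\cite{DMVZ20} derandomised it for graphs,
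using bounded independence and a trace test, and our
Lemma~\ref{lem:sparsify} is a version of their method for arbitrary
vectors.  Squaring is alternated with sparsification
in~\cite{RV05,PS14}, and Nisan~\cite{Nis94} fixes one tested hash
function in each round of doubling.  Randomised subspace embeddings for
tensor products and tensor trains appear in~\cite{WZ22,MWZ22}.  What is
new here is the use of the exact Gram matrices to take all the expensive
linear algebra out of the recursion.

In Section~\ref{sec:min} we use the same samples to compute a basis of
the Hankel matrix indexed by words, together with the minimal automaton
in that basis.  In Section~\ref{sec:reward} we derandomise the
procedures of~\cite{KMOWW13} for probabilistic reward automata.  For
distribution equivalence we need the number of reward types to be fixed,
and we show that removing this restriction would derandomise identity
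testing for commutative branching programs.  In Section~\ref{sec:vpa} we
treat visibly pushdown automata, for which we find a shortest
counterexample in $\NC^2$ given a unary bound on its length.

\section{Preliminaries}\label{sec:prelim}

\subsection{Complexity Classes}\label{sub:classes}
All circuit families have polynomial size and are logspace uniform, and
we use the names of classes for functions as well as languages.  The
class $\NC^k$ is defined by Boolean circuits of bounded fan-in and depth
$O(\log^k N)$, where $N$ is the input length.  The class $\TC^k$ is
defined in the same way, but allows majority gates of unbounded fan-in.
We have
\[ \TC^0 \subseteq \NC^1 \subseteq \mathbf{NL} \subseteq \mathbf{C_=L}
   \subseteq \TC^1 \subseteq \NC^2 \, . \]
A composition of $O(\log N)$ stages, each in $\TC^0$ and each acting on
data of size bounded by a fixed polynomial in $N$, is in $\TC^1$.

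Integers are written in binary unless stated otherwise.  Comparison of
integers, and sums and products of lists of integers, are in
$\TC^0$~\cite{HAB02}.  Hence the product of two rational matrices is in
$\TC^0$ and the product of a list of matrices is in $\TC^1$.
Berkowitz~\cite{Ber84} reduces the characteristic polynomial to such
products, without divisions.  It follows that characteristic
polynomials, inverses and ranks of rational matrices can be computed in
$\TC^1$.  The same holds for determinants and adjugates of matrices
whose entries are densely listed polynomials in a fixed number of
variables.

\subsection{Linear Algebra}
For real symmetric matrices, $A\preceq B$ means that $B-A$ is positive
semidefinite.  This order is preserved by sums and by maps
$A\mapsto CAC^T$.  Moreover
\begin{equation}\label{eq:kron}
 0\preceq A\preceq A' \ \text{ and }\ 0\preceq B\preceq B'
 \quad\text{imply}\quad A\otimes B\preceq A'\otimes B' \, ,
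\end{equation}
since the difference is $(A'-A)\otimes B'+A\otimes(B'-B)$.  We write
$A\approx_\delta G$ if $(1-\delta)G\preceq A\preceq(1+\delta)G$.  The
Frobenius norm of a real symmetric matrix $E$ is
$\|E\|_F=\sqrt{\tr(E^2)}$.  It bounds the absolute value of every
eigenvalue of $E$.

The \emph{pseudoinverse} $G^+$ of a symmetric matrix $G$ is zero on the
kernel of $G$ and inverts $G$ on its range.  The following fact is
standard, cf.~\cite{Dec65}.

\begin{proposition}\label{prop:pinv}
The pseudoinverse of a symmetric integer matrix can be computed in
$\TC^1$.
\end{proposition}
\begin{proof}
Let $\det(xI-G)=\sum_i a_ix^i$, let $k$ be least with $a_k\neq0$, and
put $g(x)=\sum_{i>k}a_ix^{i-k-1}$.  Each non-zero eigenvalue $\lambda$
satisfies $\lambda g(\lambda)=-a_k$.  As $G$ is diagonalisable,
$G^+=a_k^{-2}\,G\,g(G)^2$.
\end{proof}

\subsection{Pairwise Independence}\label{sub:pairwise}
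Let $r\geq1$ and identify $j\in\{0,\ldots,2^r-1\}$ with its vector of
bits $(j_0,\ldots,j_{r-1})$.  A \emph{seed} consists of bits
$a_0,\ldots,a_{2r-2}$ and $b_0,\ldots,b_{r-1}$.  It defines a map $f$
from $\{0,\ldots,2^r-1\}$ to itself by
$f(j)_i=b_i+\sum_k a_{i+k}\,j_k \bmod 2$.  For a uniformly random seed
the values $f(j)$ are uniform and pairwise independent.  Indeed, for
$j\neq j'$ the bitwise difference of $f(j)$ and $f(j')$ is a linear
function of $a$ that has full rank, being triangular, while $b$ makes
$f(j)$ uniform for each fixed $a$.  There are fewer than $2^{3r}$ seeds.

\section{Equivalence of \texorpdfstring{$\Q$}{Q}-Weighted Automata}
\label{sec:equiv}

We follow the notation of~\cite{KMOWW13}.  An \emph{$\F$-weighted
automaton} over a field $\F$ is a tuple $\A=(n,\Sigma,M,\valpha,\veta)$.
Here $\Sigma$ is a non-empty finite alphabet, $M(\sigma)\in\F^{n\times n}$
for each $\sigma\in\Sigma$, and $\valpha,\veta\in\F^n$ are a row and a
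column vector respectively.  For $w=w_1\ldots w_\ell$ we put
$M(w)=M(w_1)\cdots M(w_\ell)$ and $\A(w)=\valpha M(w)\veta$.  The whole
tuple, including the alphabet, is part of the input to our algorithms.

Given automata $\B$ and $\C$, taking block-diagonal transition matrices
and negating one of the initial vectors gives an automaton $\A$ with
$\A(w)=\B(w)-\C(w)$.  A counterexample to the equivalence of $\B$ and
$\C$ is then a word with $\A(w)\neq0$, which we call a \emph{witness}
for $\A$.  Witnesses can be taken to be short:

\begin{proposition}[\cite{Sch61,Tze92}]\label{prop:short}
Let $\A$ be an $n$-state automaton over any field.  The span of the
vectors $\valpha M(w)$, $w\in\Sigma^*$, is spanned by those with
$|w|<n$, and likewise for the vectors $M(w)\veta$.  In particular, if
$\A$ has a witness then it has one of length less than $n$.
\end{proposition}

\subsection{Sparsifying a List of Vectors}

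The next lemma is one round of our algorithm.  It is essential that the
pseudoinverse is supplied as input, and that it need only be the
pseudoinverse of an upper bound for the matrix being sparsified.

\begin{lemma}\label{lem:sparsify}
There is a $\TC^0$ procedure with the following specification.  Its
input consists of a positive semidefinite $G\in\Z^{D\times D}$, the
matrix $G^+$, an integer $R\geq1$, column vectors
$\vv_0,\ldots,\vv_{m-1}\in\Z^D$ and integers $c_0,\ldots,c_{m-1}\geq0$
such that
\[ K:=\sum_j c_j\vv_j\vv_j^T \preceq 2G \, . \]
It outputs integers $c'_j$ with $0\leq c'_j\leq 2m\,c_j$, at most
$75D^2R^2$ of them non-zero, such that $K':=\sum_j c'_j\vv_j\vv_j^T$
satisfies
\begin{equation}\label{eq:additive}
 -\tfrac1R\,G \preceq K'-K \preceq \tfrac1R\,G \, .
\end{equation}
\end{lemma}
\begin{proof}
Let $r\geq1$ be least with $2^r\geq m$, so that $2^r\leq2m$.  Put
$s=6DR^2$ and $\tau_j=c_j\,\vv_j^TG^+\vv_j$.  Let $p_j$ be the least
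element of $\{2^{-r},\ldots,\frac14,\frac12,1\}$ that is at least
$\min(1,s\tau_j)$.  For a seed as in Section~\ref{sub:pairwise}, let
$\xi_j=1$ if $f(j)<2^rp_j$ and $\xi_j=0$ otherwise, and put
$c'_j=\xi_jc_j/p_j$.  This is an integer between $0$ and $2m\,c_j$.
Call the seed \emph{good} if
\begin{equation}\label{eq:test}
 \sum_j\xi_j\leq 75D^2R^2 \qquad\text{and}\qquad
 \tr\Big(\big(G^+(K'-K)\big)^2\Big)\leq\frac1{R^2} \, .
\end{equation}
The procedure tries all seeds in parallel and outputs the numbers $c'_j$
for the first good one.  There are at most $(2m)^3$ seeds, and each is
handled by a constant number of layers of sums, products and
comparisons.  Thus the procedure is in $\TC^0$.  We must show that a
good seed yields~\eqref{eq:additive} and that a good seed exists.

Let $P$ be the positive semidefinite square root of $G^+$; this real
matrix is used only in the analysis.  Put $E=P(K'-K)P$.  The trace
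in~\eqref{eq:test} equals $\|E\|_F^2$, so for a good seed we have
$-\frac1RI\preceq E\preceq\frac1RI$.  If $c_j>0$ and $G\vx=0$ then
$c_j(\vx^T\vv_j)^2\leq\vx^TK\vx\leq0$.  Hence every $\vv_j$ with $c_j>0$
lies in the range of $G$.  Since $G^{1/2}P$ is the orthogonal projection
onto this range, $G^{1/2}EG^{1/2}=K'-K$.  Multiplying the bounds on $E$
on both sides by $G^{1/2}$ gives~\eqref{eq:additive}.

Now choose the seed uniformly at random.  The $\xi_j$ are then pairwise
independent with $\E[\xi_j]=p_j$.  Put $\vu_j=\sqrt{c_j}\,P\vv_j$, so
that $\|\vu_j\|^2=\tau_j$ and
\[ \sum_j\tau_j=\tr(PKP)\leq 2\tr(PGP)=2\rank(G)\leq2D \, . \]
We have $E=\sum_j(\xi_j/p_j-1)\,\vu_j\vu_j^T$.  The coefficients in this
sum are uncorrelated, with mean zero and variance $1/p_j-1$.  For each
$j$, either $p_j=1$ or $p_j\geq s\tau_j$.  Therefore
\[ \E\big[\|E\|_F^2\big]=\sum_j\Big(\frac1{p_j}-1\Big)\tau_j^2
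   \leq\sum_j\frac{\tau_j}{s}\leq\frac1{3R^2} \, . \]
By minimality of $p_j$ we also have $p_j\leq2^{-r}+2s\tau_j$, whence
\[ \E\Big[\sum_j\xi_j\Big]\leq1+4sD\leq25D^2R^2 \, . \]
By Markov's inequality each condition in~\eqref{eq:test} fails with
probability at most $1/3$.  So some seed is good.
\end{proof}

\subsection{Algorithm Based on Sparsification}

We describe the recursion in a form that will also cover pushdown
automata.  A \emph{bilinear system} of dimension $D$ and height $h$ has
a finite set of \emph{types}, each with a \emph{level} in
$\{0,\ldots,h\}$.  Every type $X$ has a finite set $T(X)$ of
\emph{terms}, and every term $t$ has a \emph{value} $\vv(t)\in\Z^D$.
These are specified as follows.
\begin{itemize}
\item For a type of level $0$, the terms and their values are listed
explicitly.
\item A type $X$ of level $k\geq1$ has a list of \emph{rules}
$\rho=(Y,Z,B)$, where $Y$ and $Z$ are types of level $k-1$ and
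$B\in\Z^{D\times D^2}$.  Its terms are the triples $(\rho,y,z)$ with
$\rho=(Y,Z,B)$ a rule of $X$, $y\in T(Y)$ and $z\in T(Z)$.  The value of
such a term is $B(\vv(y)\otimes\vv(z))$.
\end{itemize}
Thus a rule applies an arbitrary integer bilinear map to two values.  In
the main application terms are words, values are transition matrices,
and the bilinear map is matrix multiplication.

The \emph{Gram matrix} of $X$ is $G_X=\sum_{t\in T(X)}\vv(t)\vv(t)^T$.
Although this sum may be exponentially long, at positive levels it
satisfies
\begin{equation}\label{eq:gram}
 G_X=\sum_{(Y,Z,B)\text{ rule of }X} B\,(G_Y\otimes G_Z)\,B^T \, .
\end{equation}
A \emph{sample} of $X$ is a list $S$ of pairs $(t,c)$, where $t\in T(X)$
and the \emph{multiplicity} $c$ is a positive integer.  We put
$G(S)=\sum_{(t,c)\in S}c\,\vv(t)\vv(t)^T$.  Unfolding the definitions,
$G(S)\approx_\delta G_X$ says that every linear map
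$\varphi:\R^D\to\R$ satisfies
\begin{equation}\label{eq:forms}
 (1-\delta)\sum_{t\in T(X)}\varphi(\vv(t))^2
 \;\leq\;\sum_{(t,c)\in S}c\,\varphi(\vv(t))^2
 \;\leq\;(1+\delta)\sum_{t\in T(X)}\varphi(\vv(t))^2 \, .
\end{equation}
If $\delta<1$, it follows that a linear map vanishing on the values in
$S$ vanishes on all values of terms of $X$.

\begin{figure}
\begin{minipage}{\textwidth}
\textbf{Algorithm SAMPLE}\\[1ex]
\textbf{Input:} Bilinear system of height $h$ and accuracy parameter $Q$\\[2ex]
$R := 3^hQ$\\
for $k$ from $0$ to $h$ do\\
\ind compute $G_X$ for all types $X$ of level $k$, using~\eqref{eq:gram} if $k\geq1$\\
compute $G_X^+$ for all types $X$ in parallel\\
for all types $X$ of level $0$ let $S_X$ list all of $T(X)$, with multiplicities $1$\\
for $k$ from $1$ to $h$ do\\
\ind for all types $X$ of level $k$ in parallel do\\
\ind\ind $C_X := \big[\,((\rho,y,z),\,cd) : \rho=(Y,Z,B)\text{ rule of }X,\
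   (y,c)\in S_Y,\ (z,d)\in S_Z\,\big]$\\
\ind\ind apply Lemma~\ref{lem:sparsify} to $G_X$, $G_X^+$, $R$ and the values and
   multiplicities in $C_X$\\
\ind\ind $S_X :=$ the terms with $c'_j\neq0$, with multiplicities $c'_j$\\
return all samples $S_X$
\end{minipage}
\caption{Algorithm for sampling the terms of a bilinear system}
\label{fig:sample}
\end{figure}

\begin{proposition}\label{prop:sample}
Given a bilinear system of height $h$, together with $2^h$ and an
integer $Q\geq1$ in unary, one can compute in $\TC^1$ a sample $S_X$ of
each type $X$ such that $G(S_X)\approx_{1/Q}G_X$.
\end{proposition}
\begin{proof}
The algorithm is shown in Figure~\ref{fig:sample}.  Each sampled term is
stored together with its value, and $S_X$ is empty if $C_X$ is.

We first prove correctness.  Put $\delta_k=(3^k-1)/(2R)$.  Then
$\delta_0=0$, $\delta_k=3\delta_{k-1}+1/R$ and $\delta_h\leq1/Q$.  We
claim that $G(S_X)\approx_{\delta_k}G_X$ for every type $X$ of level
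$k$.  At level $0$ we have equality.  Let $k\geq1$ and
$\delta=\delta_{k-1}$, and note that $\delta\leq1/6$.  By construction
\[ G(C_X)=\sum_{(Y,Z,B)\text{ rule of }X}
   B\,\big(G(S_Y)\otimes G(S_Z)\big)\,B^T \, . \]
The induction hypothesis, \eqref{eq:kron} and~\eqref{eq:gram} give
\[ (1-\delta)^2\,G_X\preceq G(C_X)\preceq(1+\delta)^2\,G_X \, . \]
Hence $G(C_X)\approx_{3\delta}G_X$.  In particular $G(C_X)\preceq2G_X$,
so Lemma~\ref{lem:sparsify} applies.  By~\eqref{eq:additive} we obtain
$G(S_X)\approx_{3\delta+1/R}G_X$, which is the claim.

Next we bound the size of the data.  Let $N$ be the input length, so
that $h\leq\log_2N$ and $R\leq N^3$.  Each $S_X$ has at most
$\max(N,75D^2R^2)$ entries, whatever its level.  Hence the lengths of
all the lists $C_X$ are bounded by one polynomial in $N$.  In a circuit
the lists are padded to a fixed length by entries of multiplicity zero,
and surviving entries are moved to the front by counting, in $\TC^0$.  A
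term is a binary tree with at most $2^h\leq N$ leaves.  Let $\beta_k$ be
the largest bit length of a multiplicity, a coordinate of a value, or an
entry of a Gram matrix at level $k$.  Values and Gram matrices are
bilinear in those of the previous level.  A multiplicity is a product of
two earlier ones, scaled by at most twice the length of $C_X$.  Thus
$\beta_0=O(N)$ and $\beta_k\leq2\beta_{k-1}+O(N)$, and so
$\beta_k=O(N^2)$ for all $k\leq h$.

Finally we bound the depth.  The Gram matrices take $h+1$ stages in
$\TC^0$.  The pseudoinverses are computed simultaneously in $\TC^1$ by
Proposition~\ref{prop:pinv}.  The last loop consists of $h$ stages, each
in $\TC^0$ by Lemma~\ref{lem:sparsify}.  The total threshold depth is
$O(\log N)$.
\end{proof}

\subsection{Finding a Counterexample}

\begin{proposition}\label{prop:words}
Given a $\Q$-weighted automaton $\A=(n,\Sigma,M,\valpha,\veta)$ and
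integers $L,Q\geq1$ in unary, one can compute in $\TC^1$, for every
$\ell\leq L$, a set $S_\ell\subseteq\Sigma^\ell$ and positive integers
$(c_w)_{w\in S_\ell}$ such that every linear map
$\varphi:\R^{n\times n}\to\R$ satisfies
\[ \Big(1-\frac1Q\Big)\sum_{w\in\Sigma^\ell}\varphi(M(w))^2
   \;\leq\;\sum_{w\in S_\ell}c_w\,\varphi(M(w))^2
   \;\leq\;\Big(1+\frac1Q\Big)\sum_{w\in\Sigma^\ell}\varphi(M(w))^2 \, . \]
\end{proposition}
\begin{proof}
Multiplying all the matrices $M(\sigma)$ by a common denominator $q$
scales all three sums by $q^{2\ell}$.  So we may assume that these
matrices have integer entries.

Let $D=n^2$ and $h=\lceil\log_2L\rceil$, and regard $n\times n$ matrices
as vectors of length $D$.  For $0\leq k\leq h$ and $0\leq\ell\leq2^k$ we
take a type $(k,\ell)$ of level $k$.  The only term of $(0,0)$ is the
empty word $\varepsilon$, with value $I$.  The terms of $(0,1)$ are the
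letters $\sigma$, with values $M(\sigma)$.  For $k\geq1$ the type
$(k,\ell)$ has one rule, which combines $(k-1,\lceil\ell/2\rceil)$ and
$(k-1,\lfloor\ell/2\rfloor)$ by matrix multiplication.  Reading the
leaves from left to right is a bijection from the terms of $(k,\ell)$ to
$\Sigma^\ell$, and the term corresponding to $w$ has value $M(w)$.  Now
apply Proposition~\ref{prop:sample} and~\eqref{eq:forms} to the types
$(h,\ell)$.
\end{proof}

\begin{theorem}\label{thm:main}
There is a deterministic $\TC^1$ procedure, and hence a deterministic
$\NC^2$ procedure, that given two $\Q$-weighted automata either reports
that they are equivalent or outputs a shortest word on which they
differ.
\end{theorem}
\begin{proof}
Form the difference automaton $\A$, with $n$ states, and apply
Proposition~\ref{prop:words} with $L=n$ and $Q=2$.  Taking
$\varphi(X)=\valpha X\veta$ gives
\[ \sum_{w\in S_\ell}c_w\,\A(w)^2\;\geq\;
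   \frac12\sum_{w\in\Sigma^\ell}\A(w)^2 \, . \]
So if $\A$ has a witness of length $\ell\leq n$ then $S_\ell$ contains
one.  Evaluate $\A$ on all words of $S_0,\ldots,S_n$ in parallel and
output the first witness in this order.  If there is none then the
automata are equivalent by Proposition~\ref{prop:short}.
\end{proof}

A noncommutative algebraic branching program is an acyclic weighted
automaton, and its monomials are the witnesses.  So
Theorem~\ref{thm:main} also finds a monomial of such a program over
$\Q$.  Regarding optimality, note that the one-letter automaton given by
the adjacency matrix of a directed graph, with unit initial and final
vectors, has a witness just in case one given vertex is reachable from
another.  Bounded fan-in circuits of depth $o(\log^2N)$ for our problem
would therefore yield such circuits for reachability.

The samples also provide a counterexample on which the discrepancy is
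almost as large as its root mean square.

\begin{corollary}
Given a $\Q$-weighted automaton $\A$ and integers $\ell,Q\geq1$ in
unary, one can compute in $\TC^1$ a word $w\in\Sigma^\ell$ with
\[ \A(w)^2\geq\Big(1-\frac1Q\Big)\,|\Sigma|^{-\ell}
   \sum_{u\in\Sigma^\ell}\A(u)^2 \, . \]
\end{corollary}
\begin{proof}
Add an isolated state with a loop of weight $1$ on every letter.  Then
both $\A(w)$ and the constant $1$ are linear functions of $M(w)$.  Apply
Proposition~\ref{prop:words} with $2Q$ in place of $Q$, and put
$\delta=1/(2Q)$.  We get $0<\sum_wc_w\leq(1+\delta)|\Sigma|^\ell$ and
$\sum_wc_w\A(w)^2\geq(1-\delta)\sum_u\A(u)^2$.  Since
$(1-\delta)/(1+\delta)\geq1-2\delta$, a word of $S_\ell$ maximising
$\A(w)^2$ is as required.
\end{proof}

\subsection{Other Fields of Characteristic Zero}

A finitely generated field $\F$ of characteristic zero is a finite
extension of some $\F_0=\Q(t_1,\ldots,t_s)$, with $s\geq0$.  Fix $\F$
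and a basis of $\F$ over $\F_0$.  We represent an element by its
coordinates, each given as a quotient of densely listed integer
polynomials.

\begin{corollary}\label{cor:fields}
Theorem~\ref{thm:main} holds for $\F$-weighted automata, for every fixed
finitely generated field $\F$ of characteristic zero.
\end{corollary}
\begin{proof}
We look for a shortest witness of an $n$-state automaton $\A$.  For
$x\in\F$ let $[x]$ be its row vector of coordinates, and let $\mu(x)$ be
the matrix over $\F_0$ with $[yx]=[y]\mu(x)$ for all $y\in\F$.  Replace
each entry $x$ of $\valpha$ by $[x]$, each entry $x$ of a transition
matrix by $\mu(x)$, and each entry $x$ of $\veta$ by the $j$-th column
of $\mu(x)$.  The resulting $\F_0$-weighted automaton computes the
$j$-th coordinate of $\A(w)$.  Treating all $j$ in parallel, we may
assume that $\F=\F_0$.

Let $\Delta$ be the product of the denominators of all entries of $\A$.
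Let $d$ bound the degree of $\Delta$ and of $\Delta x$ for every entry
$x$; we can take $d$ polynomial in the input length.  For each point
$\vr\in\{0,\ldots,(n+2)d\}^s$ with $\Delta(\vr)\neq0$, substituting
$\vr$ gives a $\Q$-weighted automaton $\A_{\vr}$.  Every witness of
$\A_{\vr}$ is a witness of $\A$.  Conversely, let $w$ be a shortest
witness of $\A$, so that $|w|<n$.  Then $\Delta^{|w|+3}\A(w)$ is a
non-zero polynomial of degree at most $(n+2)d$ that is divisible by
$\Delta$.  It is non-zero at some point $\vr$ of the grid, and there
$\Delta(\vr)\neq0$ and $\A_{\vr}(w)\neq0$.  The grid has polynomial size
because $s$ is fixed.  So it suffices to apply Theorem~\ref{thm:main} to
all the $\A_{\vr}$ in parallel and keep a shortest answer.
\end{proof}

\section{Minimisation of \texorpdfstring{$\Q$}{Q}-Weighted Automata}
\label{sec:min}

The \emph{Hankel matrix} $H$ of $\A$ has entries $H_{u,v}=\A(uv)$ for
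$u,v\in\Sigma^*$.  Its rank is the least number of states of an
automaton equivalent to $\A$~\cite{CP71}.  The parallel minimisation
algorithms of~\cite{KMOWW13,KMW17} use bases whose elements are linear
combinations of many vectors $\valpha M(w)$.  The sequential algorithms
use bases indexed by individual words.  We show that such bases can be
found in parallel too.  For lists of words $U$ and $V$, write $H_{U,V}$
for the corresponding submatrix of $H$.

\begin{theorem}
Given a $\Q$-weighted automaton $\A$ whose Hankel matrix has rank
$d\geq1$, one can compute in $\TC^1$ lists $U,V$ of $d$ words each such
that $H_{U,V}$ is invertible.  One can also compute in $\TC^1$ the
automaton $(d,\Sigma,M',\valpha',\veta')$ given by
\[ \valpha'=H_{\varepsilon,V}\,H_{U,V}^{-1}\,,\qquad
   M'(\sigma)=H_{U\sigma,V}\,H_{U,V}^{-1}\,,\qquad
   \veta'=H_{U,\varepsilon}\,, \]
which is minimal and equivalent to $\A$.
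\end{theorem}
\begin{proof}
Let $S=S_0\cup\ldots\cup S_n$, where the $S_\ell$ come from
Proposition~\ref{prop:words} with $Q=2$.  A linear map that vanishes on
$M(S_\ell)$ vanishes on $M(\Sigma^\ell)$, so these two sets of matrices
have the same span.  By Proposition~\ref{prop:short}, the vectors
$\valpha M(u)$ with $u\in S$ span the same space as those with
$u\in\Sigma^*$, and likewise for the vectors $M(v)\veta$.  Since
$H_{u,v}=(\valpha M(u))(M(v)\veta)$, it follows that
$\rank(H_{S,S})=d$.  Let $U$ index those rows of $H_{S,S}$ that are not
in the span of the preceding rows.  Let $V$ index those columns of
$H_{U,S}$ that are not in the span of the preceding columns.  Each list
is found by one round of parallel rank computations, and $H_{U,V}$ is an
invertible $d\times d$ matrix.

For the last claim, let
$(d,\Sigma,\widetilde M,\widetilde\valpha,\widetilde\veta)$ be any
minimal automaton equivalent to $\A$.  Let $F$ have rows
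$\widetilde\valpha\widetilde M(u)$ for $u\in U$, and let $B$ have
columns $\widetilde M(v)\widetilde\veta$ for $v\in V$.  Then
$H_{U,V}=FB$, so $F$ and $B$ are invertible.  The displayed formulas
become $\valpha'=\widetilde\valpha F^{-1}$,
$M'(\sigma)=F\widetilde M(\sigma)F^{-1}$ and $\veta'=F\widetilde\veta$,
which is a change of basis.
\end{proof}

\section{Probabilistic Reward Automata}\label{sec:reward}

A \emph{probabilistic reward automaton}~\cite{KMOWW13} with $s$ reward
types has rational substochastic transition matrices $M(\sigma)$, a
stochastic initial vector $\valpha$, and a final vector $\veta$ with
entries in $[0,1]$.  Each transition carries a reward
$R(\sigma)_{i,j}\in\{-1,0,1\}^s$, and rewards are added along a run.

Two such automata are \emph{expectation equivalent} if each word has the
same expected reward in both.  For each reward type, the expected reward
of a word is its weight in an explicit $\Q$-weighted automaton with
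twice as many states~\cite[Section~5.1]{KMOWW13}.  So
Theorem~\ref{thm:main} immediately gives a shortest counterexample to
expectation equivalence in $\TC^1$.

For \emph{distribution equivalence} one also allows a matrix
$M(\varepsilon)$ of silent transitions, of spectral radius less than
one.  Put $M'(\sigma)_{i,j}=M(\sigma)_{i,j}\,t_1^{k_1}\cdots t_s^{k_s}$,
where $(k_1,\ldots,k_s)=R(\sigma)_{i,j}$.  The matrix
$I-M'(\varepsilon)$ is invertible over $\Q(t_1,\ldots,t_s)$, as one sees
by setting every $t_i$ to $1$.  Let $J$ be its inverse and define
\[ \A'(w_1\ldots w_\ell)=
   \valpha\,J\,M'(w_1)\,J\cdots M'(w_\ell)\,J\,\veta \, . \]
Automata $\B$ and $\C$ are distribution equivalent if $\B'(w)=\C'(w)$
for every word $w$.  An $\RNC$ procedure for this problem is given
in~\cite[Section~5.2]{KMOWW13}.

\begin{theorem}
For each fixed $s$ there is a $\TC^1$ procedure that decides
distribution equivalence of probabilistic reward automata with $s$
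reward types, and outputs a shortest counterexample if there is one.
\end{theorem}
\begin{proof}
The entries of $t_1\cdots t_s\,(I-M'(\varepsilon))$ are polynomials of
degree at most $2s$.  By Section~\ref{sub:classes} we can compute the
determinant and adjugate of this matrix, and hence $J$, in $\TC^1$.  The
function $\A'$ is computed by the $\Q(t_1,\ldots,t_s)$-weighted
automaton with initial vector $\valpha J$, transition matrices
$M'(\sigma)J$ and final vector $\veta$.  Now apply
Corollary~\ref{cor:fields}.
\end{proof}

The restriction on $s$ is not an artefact of our method.  The
\emph{identity testing problem for commutative branching programs} asks,
given $m\times m$ matrices $A_1,\ldots,A_\ell$ with entries in
$\{0,1,-1,t_1,\ldots,t_s\}$, whether the $(1,1)$-entry $g$ of
$A_1\cdots A_\ell$ is the zero polynomial.  To our knowledge no
deterministic polynomial-time algorithm for it is known.

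\begin{proposition}
Identity testing for commutative branching programs is logspace
reducible to distribution equivalence with $s$ part of the input, even
for one letter and no silent transitions.
\end{proposition}
\begin{proof}
Take states $(i,p,z)$ with $0\leq i\leq\ell$, $1\leq p\leq m$ and
$z=\pm1$, and start in $(0,1,1)$.  For each non-zero entry $(A_i)_{p,q}$
and each $z$, add a transition with letter $a$ and probability $1/m$
from $(i-1,p,z)$ to $(i,q,z')$.  Here $z'=-z$ if the entry is $-1$, and
$z'=z$ otherwise.  The reward is the $j$-th unit vector if the entry is
$t_j$, and zero otherwise.  Let $\B$ accept only in $(\ell,1,1)$ and let
$\C$ accept only in $(\ell,1,-1)$.  Then
$\B'(a^\ell)-\C'(a^\ell)=m^{-\ell}g$, and both $\B'$ and $\C'$ vanish on
all other words.
\end{proof}

\section{Pushdown Automata}\label{sec:vpa}

A \emph{visibly pushdown alphabet}~\cite{AM04} is partitioned into
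calls, returns and internal letters.  The \emph{well-matched} words form
the least set that contains $\varepsilon$ and the internal letters, is
closed under concatenation, and contains $aub$ whenever it contains $u$,
for $a$ a call and $b$ a return.  A \emph{$\Q$-weighted visibly pushdown
automaton} (VPA) has vectors $\valpha,\veta\in\Q^n$, a stack alphabet
$\Gamma$, and rational $n\times n$ matrices $M(\iota)$, $M(a,\gamma)$
and $M(b,\gamma)$ for all internal letters $\iota$, calls $a$, returns
$b$ and $\gamma\in\Gamma$.  On well-matched words we put
\[ M(\varepsilon)=I\,,\qquad M(uv)=M(u)M(v)\,,\qquad
   M(aub)=\sum_{\gamma\in\Gamma}M(a,\gamma)\,M(u)\,M(b,\gamma)\,, \]
and $\A(u)=\valpha M(u)\veta$.

Equivalence of such automata is logspace equivalent to arithmetic
circuit identity testing, and a shortest counterexample can be
exponentially long~\cite[Section~6]{KMOWW13}.  We therefore take a bound
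on the length as part of the input.  The inductive definition above may
have linear depth, so we first balance it, in the manner of
Brent~\cite{Bre74}.

A \emph{context} is a pair of words $C=(x,y)$ such that $xy$ is well
matched.  Its length is $|C|=|xy|$.  We define
\[ (x,y)\circ(x',y')=(xx',y'y)\,,\qquad
   \lft(x,y)=(xy,\varepsilon)\,,\qquad \rgt(x,y)=(\varepsilon,xy)\,. \]
Composition is associative, with unit $(\varepsilon,\varepsilon)$.  Let
$\D_0$ consist of the contexts $(\varepsilon,\varepsilon)$,
$(\iota,\varepsilon)$, $(\varepsilon,\iota)$ and $(a,b)$, for internal
letters $\iota$, calls $a$ and returns $b$.  Let $\D_{k+1}$ consist of
the contexts
\begin{equation}\label{eq:ops}
 C\circ C'\,,\qquad \lft(C)\circ C'\,,\qquad \rgt(C)\circ C'
\end{equation}
with $C,C'\in\D_k$.  Each of these has length $|C|+|C'|$.  Every $\D_k$
contains the unit, so $\D_k\subseteq\D_{k+1}$.

\begin{proposition}\label{prop:balance}
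Every context of length at most $2^j$ belongs to $\D_{4j}$.
\end{proposition}
\begin{proof}
The case $j=0$ is clear.  Assume the claim for $j$, put $k=4j$, and let
$C=(x,y)$ satisfy $2^j<|C|\leq2^{j+1}$.  Write
$x=u_0a_1u_1\ldots a_pu_p$ and $y=v_pb_p\ldots v_1b_1v_0$, where the
$a_i$ are the calls of $x$ whose matching returns $b_i$ lie in $y$.  The
$u_i$ and $v_i$ are well matched, and
\[ C=(u_0,\varepsilon)\circ(\varepsilon,v_0)\circ(a_1,b_1)\circ\cdots
   \circ(a_p,b_p)\circ(u_p,\varepsilon)\circ(\varepsilon,v_p)\, . \]
Let $E$ be the first factor at which the accumulated length exceeds
$2^j$.  Then $C=C_1\circ E\circ C_2$ with $|C_1|,|C_2|\leq2^j$, so that
$C_1,C_2\in\D_k$.

Suppose first that $E=(a_i,b_i)$ for some $i$, or that
$|x|,|y|\leq2^j$.  Then $E$ is in $\D_0$ or has length at most $2^j$.
Hence $E\in\D_k$ and $C\in\D_{k+2}$.

Otherwise $E$ is $(u,\varepsilon)$ or $(\varepsilon,u)$ for a
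well-matched word $u$ with $|u|\leq2^{j+1}$.  Write $u=x'y'$ with
$|x'|,|y'|\leq2^j$.  By the induction hypothesis or the previous
paragraph, $(x',y')\in\D_{k+2}$.  As $E$ is $\lft(x',y')$ or
$\rgt(x',y')$, we get $E\circ C_2\in\D_{k+3}$ and $C\in\D_{k+4}$.
\end{proof}

\begin{theorem}
There is a $\TC^1$ procedure that, given two $\Q$-weighted VPA and an
integer $L\geq1$ in unary, either reports that they agree on all
well-matched words of length at most $L$ or outputs a shortest
well-matched word on which they differ.
\end{theorem}
\begin{proof}
As for finite automata, we form the difference $\A$ by taking
block-diagonal matrices; missing stack symbols get zero blocks.
Multiplying all transition matrices by a common denominator $q$ scales
$\A(w)$ by $q^{|w|}$, so we may assume that they have integer entries.

We build a bilinear system of dimension $n^4$ and height
$h=4\lceil\log_2L\rceil$, with a type $(k,\ell)$ of level $k$ for all
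$k\leq h$ and $\ell\leq L$.  Each term of type $(k,\ell)$ will denote a
context $(x,y)$ of length $\ell$.  Its value will be a linear map $\Phi$
on $n\times n$ matrices such that
\begin{equation}\label{eq:context}
 M(xuy)=\Phi(M(u))\qquad\text{for all well-matched }u\,.
\end{equation}
The terms of $(0,\ell)$ are the contexts of length $\ell$ in $\D_0$.
The values of $(\varepsilon,\varepsilon)$, $(\iota,\varepsilon)$,
$(\varepsilon,\iota)$ and $(a,b)$ send $X$ to $X$, $M(\iota)X$,
$XM(\iota)$ and $\sum_\gamma M(a,\gamma)XM(b,\gamma)$ respectively.  For
$k\geq1$ and each decomposition $\ell=\ell_1+\ell_2$, the type
$(k,\ell)$ has three rules that combine $(k-1,\ell_1)$ and
$(k-1,\ell_2)$, one for each operation in~\eqref{eq:ops}.  From values
$\Phi$ and $\Phi'$ they produce, respectively, the maps
\[ X\mapsto\Phi(\Phi'(X))\,,\qquad X\mapsto\Phi(I)\,\Phi'(X)\,,\qquad
   X\mapsto\Phi'(X)\,\Phi(I)\,. \]
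These are bilinear in $\Phi$ and $\Phi'$.  They
preserve~\eqref{eq:context}, because taking $u=\varepsilon$ there gives
$\Phi(I)=M(xy)$.

By induction on $k$, the terms of $(k,\ell)$ denote exactly the contexts
of length $\ell$ in $\D_k$, possibly with repetitions.  By
Proposition~\ref{prop:balance}, the terms of $(h,\ell)$ denote all
contexts of length $\ell$.  Since $2^h\leq(2L)^4$, we may apply
Proposition~\ref{prop:sample}, with $Q=2$.  The map
$\varphi(\Phi)=\valpha\,\Phi(I)\,\veta$ is linear, and takes the value
$\A(xy)$ on any term denoting $(x,y)$.  So by~\eqref{eq:forms}, if
$\A(w)\neq0$ for some well-matched $w$ of length $\ell\leq L$, then the
sample of $(h,\ell)$ contains a term denoting a context $(x,y)$ with
$\A(xy)\neq0$.  We test all sampled terms in parallel and choose such a
term with $\ell$ least.  The word $xy$ is obtained by
evaluating~\eqref{eq:ops} along this term, in $h$ further $\TC^0$
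stages.
\end{proof}

\section{Conclusion}

For $\Q$-weighted automata, finding a shortest counterexample is in
deterministic $\TC^1$.  The best known bounds on circuit depth for
search and for decision now coincide, and the same method applies to
other fields of characteristic zero, to Hankel bases, to reward automata
and to bounded counterexamples for visibly pushdown automata.

We have not settled three further questions.  First, our proof relies on
the positivity of sums of squares and says nothing about finite fields.
There we know of no better deterministic bound for counterexamples than
the $\NC^3$ bound implicit in~\cite{AJS09}.  Second, the decision
problem over $\Q$ lies in $\mathbf{C_=L}$, and we do not know whether a
counterexample can be found in logarithmic space with an oracle for this
class, or for the determinant.  Third, the word that we output is
shortest but need not be lexicographically least.  It would be
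interesting to know whether the least counterexample can also be
computed in $\NC^2$.

\end{document}
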